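\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\slin}{\mathfrak{sl}}

\begin{document}

\title{Absence of symplectic structures and hidden symmetries for rough hard disk systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collisions of rough hard disks are known to violate the canonical symplectic form. We prove that no change of bracket restores the symplectic character, for any number $N\ge3$ of disks in a periodic box, at any density and for any positive moment of inertia. There is no continuous invariant symplectic form, and the distortion of a measurable one would have an infinite tenth moment. In the real-analytic category we treat tensor fields of every type and rank. There is no additional first integral, symmetry or covariant subbundle. In the centre-of-mass frame the largest rank of an invariant Poisson structure is exactly two, even after a change of time, whereas smooth disks have one of rank $4N-4$. The additional vanishing Lyapunov exponent found by Bosetti and Posch for odd $N$ is therefore not due to an analytic symmetry. It is forced by time reversal on every reversible ergodic component.
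\end{abstract}

\section{Introduction}

The tangent dynamics of a Hamiltonian particle system is tightly constrained. Its propagator is symplectic, so that stretching and contraction rates are paired even over finite times, and its symmetries and conservation laws show up as vanishing Lyapunov exponents. Smooth hard disks conform to this picture \cite{DPH}. The rough-hard-disk system (RHDS), in which collisions exchange translational and rotational energy \cite{CC,vMP}, is reversible and conserves energy and phase volume. It is natural to ask how much of the picture survives.

Bosetti and Posch \cite{BP} found three differences (see also \cite{BP2}). The linearized rough collision does not preserve the canonical symplectic matrix. Numerically, the central subspace is not orthogonal to the stable and unstable subspaces. Finally, for $N=3$ there is one more vanishing exponent than the known symmetries account for. They left this unexplained and suggested an additional symmetry for odd $N$.

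The first two findings concern one particular form and one particular metric. Rough collisions are closely related to nonholonomic rolling \cite{CFZhao}, and rolling systems may become Hamiltonian after a change of bracket and of time \cite{BBM}. Work on no-slip billiards has dealt with the invariant measure, bounded orbits and elliptic periodic orbits \cite{BG,W,CF,CFZ}. To our knowledge it has not excluded non-canonical structures. The closest classification results concern smooth balls in a box: Kozlov \cite{K} for dilute gases, and Smirnov \cite{S} for dense gases with a connected collision graph, showed that every first integral polynomial in the momenta is a function of the energy.

Here we prove two theorems for $N\ge3$ rough disks with periodic boundaries. Neither restricts the density or assumes ergodicity or hyperbolicity. Theorem~\ref{th:analytic} says that an invariant analytic tensor on the energy surface carries no information beyond the flow direction and the volume. It applies to degenerate structures as well, and thus to odd $N$, where the phase space has odd dimension. Theorem~\ref{th:meas} requires no smoothness. It shows that the pairing of finite-time exponents fails by arbitrarily large amounts on sets of positive measure, which no symplectic form of bounded distortion can accommodate.

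Section~\ref{sec:tangent} collects the notions of invariance that we need, and Sec.~\ref{sec:model} describes the model and its collision geometry. The analytic invariants are determined in Sec.~\ref{sec:analytic}, and the vanishing exponents are discussed in Sec.~\ref{sec:null}. Measurable symplectic forms are the subject of Sec.~\ref{sec:meas}. Section~\ref{sec:summary} reviews the results and their scope.

\section{Invariant structures in the tangent bundle}\label{sec:tangent}

Let $\phi^t$ be a flow with collisions on an energy surface $\Sigma$, and let $F$ be its vector field. The tangent flow $D\phi^t$ is defined along every nonsingular orbit segment, that is, one with finitely many collisions, none of them grazing or multiple. It preserves $F$ and so acts on the \emph{transverse bundle} $\Tr=T\Sigma/\R F$. This action along orbits does not depend on the parametrization of time.

We write $T\parallel T'$ if two tensors are linearly dependent. A tensor field $T$, or a finite tuple of tensor fields, is \emph{semi-invariant} if
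\[
D\phi^t\,T(p)\parallel T(\phi^tp)
\]
along all nonsingular segments. This covers invariant tensors and conformally symplectic forms. It also covers a covariant subbundle, represented by the exterior product of a basis, and a first integral $f_1/f_2$, represented by the pair $(f_1,f_2)$.

The condition $T\parallel T'$ is closed, since it says that certain $2\times2$ minors vanish. Among analytic fields on a connected manifold which are not identically zero, it is an equivalence relation, and it holds everywhere once it holds on an open set. For such a field $T$, the analytic vector fields $X$ with $\Lie_XT\parallel T$ form a Lie algebra, and their flows carry $T$ into parallel fields. Denoting by $A\cdot T$ the infinitesimal action of an endomorphism $A$ on tensors, we have
\begin{equation}\label{lie}
\Lie_{fX}T=f\Lie_XT-(X\otimes df)\cdot T,\qquad
\Lie_XT=-DX\cdot T\ \text{ at a zero of }X .
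\end{equation}

For a space $A$ of vectors and a space $B$ of covectors, let $\slin(A,B)$ be the set of traceless endomorphisms in $A\otimes B$.

\begin{lemma}\label{lem:lin}
Let $a_0\in A$ and $\eta_0\in B$ satisfy $\eta_0(a_0)=1$. The Lie algebra $\slin(A,B)$ is generated by the elements $a\otimes\eta_0$ and $a_0\otimes\eta$ with $a\in A$, $\eta\in B$ and $\eta_0(a)=\eta(a_0)=0$. If also $a_0\in A'$ and $\eta_0\in B'$, then $\slin(A,B)$ and $\slin(A',B')$ generate $\slin(A+A',B+B')$.
\end{lemma}

\begin{proof}
The listed elements and their commutators $[a\otimes\eta_0,a_0\otimes\eta]=a\otimes\eta-\eta(a)\,a_0\otimes\eta_0$ span $\slin(A,B)$. Each generator for $(A+A',B+B')$ is a sum of generators for $(A,B)$ and $(A',B')$.
\end{proof}

\section{Rough hard disks and their collision geometry}\label{sec:model}

We consider $N\ge3$ identical disks of unit mass, diameter $\sigma$ and moment of inertia $I>0$ on a flat torus $\C/\mathbb{L}$. The unit of length is chosen such that $\sigma=\sqrt2$. With the coupling parameter $\kappa=4I/\sigma^2$, define $\psi\in(0,\pi)$ by $\tan(\psi/2)=\sqrt\kappa$. In the centre-of-mass frame, the lifted positions $q$ and the velocities $v$ belong to
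\[
V=\Big\{v\in\C^N:\sum_k v_k=0\Big\}.
\]
We write $\langle v,b\rangle=\sum_k v_k\bar b_k$ and $v\cdot b=\mathrm{Re}\langle v,b\rangle$, and $x\times w=\mathrm{Im}(\bar xw)$ for $x,w\in\C$. The scaled angular velocities $s_k=\sqrt I\,\omega_k$ form a vector $s\in\R^N$, and $u=(v,s)$.

\subsection{Configuration space}

A contact is labelled by $e=(k,l,r)$ with $k<l$ and $r\in\mathbb{L}$. With the standard basis vectors $\mathbf 1_k$, put $b_e=(\mathbf 1_k-\mathbf 1_l)/\sqrt2$ and $c_e=(\mathbf 1_k+\mathbf 1_l)/\sqrt2$. The pair variables are
\[
x_e=\langle q,b_e\rangle-r/\sqrt2,\qquad w_e=\langle v,b_e\rangle,\qquad z_e=s\cdot c_e ,
\]
and contact means $|x_e|=1$. We drop the index $e$ when it is clear.

At high density the set $\{q:|x_e|>1\text{ for all }e\}$ may be disconnected. We fix any connected component $Q$. A label $e$ is a \emph{face} if some boundary point of $Q$ has $e$ as its only contact. The \emph{collision graph} joins $k$ and $l$ if some $(k,l,r)$ is a face.

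\begin{lemma}\label{lem:geo}
(a) The collision graph is connected.
(b) The functions $x_e$, with $e$ running over the faces, have no common zero in $V$.
(c) Some boundary point of $Q$ has exactly two contacts, which share exactly one disk and satisfy $x_1\times x_2\ne0$.
\end{lemma}

\begin{proof}
Let $Q_1=\{q:|x_e|>1\text{ for all faces }e\}$. The points with two or more contacts form a locally finite union of algebraic sets of codimension at least two, and their removal disconnects no component of $Q_1$. A path in $Q_1$ which starts in $Q$ and avoids these points cannot reach $\partial Q$, by the definition of a face. Hence $Q$ is dense in a component of $Q_1$. That component then contains no overlapping configuration, and so, being open, no touching one. Thus $Q$ is a component of $Q_1$.

(a) Otherwise, translating all disks of one component of the graph would preserve $Q_1$, and hence $Q$. But such a translation can make two centres coincide.

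(b) Suppose that $q_*$ is a common zero. Then each pair of disks has at most one face. Two points of $Q_1$ can be joined by a path avoiding the codimension-two planes $x_e=0$. A dilation about $q_*$ pushes this path into $Q_1$, while its ends stay in $Q_1$. Thus $Q_1$ is connected and equals $Q$. But $Q_1$ contains configurations whose centres differ by large lattice vectors, and these overlap on the torus.

(c) Start from a boundary point with a single contact, between $k$ and $l$, and translate these two disks by a common vector $d$. In the $d$-plane the other particles exclude disks of radius $\sigma$ centred at $q_j-q_k+\mathbb{L}$ and $q_j-q_l+\mathbb{L}$, $j\ne k,l$. After a small displacement of the other particles these centres are all distinct. Only countably many points lie on two of the circles or give a new contact parallel to the old one. Choose a ray from $d=0$ which enters an excluded disk and misses these points, and stop at the first new contact.
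\end{proof}

Let $W\subset\R^N$ be the span of the vectors $c_e$ of the faces. If the graph has an odd cycle, then $W=\R^N$. If it is bipartite, as for an even number of disks in single file in a narrow box, then $W$ is a hyperplane. In that case the component of $s$ normal to $W$, the \emph{staggered spin}, is conserved and does not affect the other variables, and we discard it. Rescaling the velocities only rescales time, so we work on
\[
\Sigma=Q\times\Sph,\qquad \Sph=\{u\in V\oplus W:|u|=1\}.
\]
The dimension of $\Tr$ is $5N-6$, or $5N-7$ in the bipartite case.

\subsection{Collision map}

Tangent vectors are written $(\delta q,\delta v,\delta s)$. The free flow $\phi_0^t$ has the vector field $F=(v,0,0)$ and the derivative $1+tG$, where $G(\delta q,\delta v,\delta s)=(\delta v,0,0)$.

At a contact, $\varepsilon=x\cdot w$ and $\ell=x\times w$ are the normal and tangential components of $w=(\varepsilon+i\ell)x$. The collision rule of \cite{CC,BP} changes only $w$ and $z$, and takes the form
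\begin{equation}\label{coll}
\varepsilon'=-\varepsilon,\qquad \ell'=\ell\cos\psi+z\sin\psi,\qquad z'=\ell\sin\psi-z\cos\psi .
\end{equation}
The difference $g=\ell-\ell'$ is proportional to the slip velocity of the two surfaces. We denote the involution (\ref{coll}) by $S$ and extend it to $x\ne0$ by using the normal $x/|x|$. We also need the fields
\[
J_e=(ixb,\,iwb,\,0),\qquad F_e=(wb,0,0),
\]
which generate the rotation of the pair about its centre and its relative free motion. The map $S$ preserves $J_e$ and $F-F_e$.

Let $\nu$ be the covector $x\cdot\delta x$. The linearized collision map $M$ agrees with $DS$ on $\ker\nu$ and takes $F(p)$ to $F(Sp)$ \cite{DPH}. Hence
\begin{equation}\label{M}
M=DS\,R,\qquad R=1-\frac{a\otimes\nu}{\varepsilon},\qquad a=F(p)-(DS)^{-1}F(Sp).
\end{equation}
These formulas make sense for both signs of $\varepsilon$, and $M(Sp)=M(p)^{-1}$. The position part of $a$ is
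\begin{equation}\label{aq}
v-v'=(2\varepsilon+ig)\,xb ,
\end{equation}
so that $\nu(a)=2\varepsilon$, $R^2=1$ and $|\det M|=1$.

At a grazing point, $\varepsilon=0$, we have $F_e=\ell J_e+\ell^2(0,xb,0)$, and $DS$ reverses $(0,xb,0)$. Therefore $a=(\ell-\ell')J_e+(\ell^2+\ell'^2)(0,xb,0)$, that is,
\begin{equation}\label{agraz}
a=\big(g\,ixb,\ \ell'(\ell+\ell')\,xb,\ 0\big)\qquad\text{for }\varepsilon=0 .
\end{equation}
For smooth disks $g=0$. The position part of (\ref{agraz}), which is present only for rough disks, drives both theorems.

\section{Analytic invariants of the RHDS}\label{sec:analytic}

We call a field on $\Sigma$ \emph{analytic} if it is real-analytic and, for each face $e$, extends analytically to $\mathcal U_e\times\Sph$, where $\mathcal U_e$ is a small ball around some single-contact boundary point $q_e$ of that face. Every field that is analytic up to the boundary qualifies.

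\begin{theorem}\label{th:analytic}
Let $N\ge3$ and $\kappa>0$.
\begin{enumerate}
\item[(i)] Every first integral on $\Sigma$ that is a quotient of analytic functions is constant.
\item[(ii)] At every point $p$ with $v\ne0$, every analytic semi-invariant tensor field is annihilated by
\[
\mathfrak s_p=\{A\in\mathrm{End}(T_p\Sigma):\ \mathrm{tr}A=0,\ AF=0\}.
\]
\end{enumerate}
\end{theorem}

No larger algebra is possible, since $F$ and the volume form are semi-invariant. We prove the theorem in three steps and then list its consequences. Throughout, $T$ is analytic, semi-invariant and not identically zero.

\subsection{Grazing collisions and pair rotations}

We continue $T$ into the overlap region and let a pair move there as a billiard inside a circle. This device appears in \cite{S}, for polynomial integrals of smooth balls. Our $T$ exists only in a thin layer, so we use nearly grazing chords and interpolate the billiard by a flow, in the spirit of \cite{Me,MM}.

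\begin{lemma}\label{lem:graz}
Let $e$ be a face and $\mathcal B=\{(q,u)\in\mathcal U_e\times\Sph:|x|=1\}$.
(a) $\Lie_{J_e}T\parallel T$ on $\Sigma$.
(b) If $T$ does not vanish identically on $\mathcal B$, then $(a\otimes\nu)\cdot T\parallel T$ at every grazing point $(q_e,u)$.
\end{lemma}

\begin{proof}
Divide $T$ by a power of $|x|^2-1$ until it does not vanish identically on $\mathcal B$. This affects neither semi-invariance nor (a). The relation $\Lie_FT\parallel T$ extends analytically to $\mathcal U_e\times\Sph$. Letting the flights before and after a collision shrink to zero gives $MT(p)\parallel T(Sp)$ on $\mathcal B$ for $\varepsilon<0$, and by inversion for $\varepsilon>0$.

Put $\chi(p,t)=\phi_0^t(p)$ for $p\in\mathcal B$ and small $|t|$, shrinking the ball if necessary. The Jacobian of $\chi$ is $\varepsilon$ times a non-vanishing function. Thus $\tilde T=\varepsilon^m\chi^*T$ is analytic for a large integer $m$. The following maps carry $\tilde T$ into a parallel field:
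\begin{itemize}
\item the shifts of $t$, since $\Lie_FT\parallel T$;
\item $\tilde S(p,t)=(Sp,t)$, by the relation for $M$ at $t=0$ and then by shifting;
\item $\iota(p,t)=(\phi_0^{t'}p,\,t-t')$ with $t'=-2\varepsilon/|w|^2$, since $\chi\circ\iota=\chi$.
\end{itemize}
The last map passes to the other intersection of the free line with the circle $|x|=1$, and is defined near grazing points with $\ell\ne0$. It reverses $\varepsilon$, keeps $\ell$ and $z$, and multiplies $x$ by $\exp[-2i\arg(\ell+i\varepsilon)]$.

Fix a grazing point $p_0$ with $\ell>0$ and $\ell'>0$. Near $(p_0,0)$ define
\[
\Theta=2\arg(\ell+i\varepsilon)+2\arg(\ell'+i\varepsilon),\qquad
\tau=\frac{2\varepsilon}{\ell^2+\varepsilon^2}+\frac{2\varepsilon}{\ell'^2+\varepsilon^2},
\]
with $\Theta=0$ at $\varepsilon=0$. The map $(\tilde S\iota)^2$ restores $\varepsilon,\ell,z$ and rotates the pair by $-\Theta$. It advances the remaining position coordinates by the time $-\tau$ and increases $t$ by $\tau$. It is therefore the time $-1$ map of the analytic vector field
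\[
Y=\Theta J_e+\tau\,(F-F_e-\partial_t).
\]

This field vanishes on $\varepsilon=0$ and satisfies $Y\varepsilon=0$, so its linear part at $(p_0,0)$ has square zero. Consequently $\Lie_Y$ is nilpotent on the jets of any finite order of tensor fields at that point. Each Taylor coefficient of $\exp(nY)^*\tilde T$ is thus a polynomial in the real parameter $n$. The relation $\exp(nY)^*\tilde T\parallel\tilde T$ holds for $n=-1,-2,\dots$, and hence, as an identity of Taylor series, for all $n$. Differentiating at $n=0$ and using analyticity, we obtain
\begin{equation}\label{LY}
\Lie_Y\tilde T\parallel\tilde T\qquad\text{near }(p_0,0).
\end{equation}

By (\ref{lie}), $\Lie_Y\tilde T=\Theta\,\Lie_{J_e}\tilde T+T_1$, where $T_1$ involves $\Theta$ only through $d\Theta$. Thus $T_1$ is single-valued and analytic on the connected set where $w\ne0$ and $w'\ne0$. Relation (\ref{LY}) continues to all of this set and to every branch of $\Theta$. Since $\sin\psi\ne0$, the linear functions $\varepsilon,\ell,\ell'$ of $u$ are independent. There is therefore a loop in $\Sph$ which winds once around $\{\varepsilon=\ell'=0\}$ and not around $\{\varepsilon=\ell=0\}$. It changes $\Theta$ by $4\pi$. Subtracting the two branches gives $\Lie_{J_e}\tilde T\parallel\tilde T$. As $J_e$ commutes with the free flow, (a) follows on an open set, and then everywhere.

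For $\varepsilon\ne0$, $\chi$ carries $Y$ into $\Theta J_e-\tau F_e$. Here $\varepsilon$ is extended off $\mathcal B$ as a constant of the free motion, by $\varepsilon^2=|w|^2-(x\times w)^2$. From (\ref{lie}), (\ref{LY}) and (a),
\[
\tau\Lie_{F_e}T+(J_e\otimes d\Theta-F_e\otimes d\tau)\cdot T\ \parallel\ T .
\]
Multiply by $\varepsilon$ and approach, within $\mathcal B$, a grazing point with $\ell\ell'\ne0$. Only the terms containing $d\varepsilon$ survive. In the limit $\varepsilon\,d\varepsilon=-\ell^2\nu$, and by (\ref{agraz})
\[
\frac{\partial\Theta}{\partial\varepsilon}J_e-\frac{\partial\tau}{\partial\varepsilon}F_e
=2\Big(\frac1\ell+\frac1{\ell'}\Big)J_e-2\Big(\frac1{\ell^2}+\frac1{\ell'^2}\Big)F_e=-\frac{2a}{\ell'^2}.
\]
This proves (b) for $\ell\ell'\ne0$, and the remaining points follow by continuity.
\end{proof}

\subsection{Elimination of the positions}

The field $J_e$ is the lift to phase space of the affine field $q\mapsto ix_e(q)b_e$ on $V$. Its linear part is $iP_e$, where $P_e$ is the orthogonal projection onto $\C b_e$.

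\begin{lemma}\label{lem:unitary}
The Lie algebra generated by the fields $J_e$ of the faces contains all translations of $q$, and the unitary algebra $\mathfrak u(V)$ acting simultaneously on $q$ and $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geo}(a), we can grow a spanning tree one edge at a time. Let $V_j$ be the complex span of the first $j$ vectors $b_e$. The linear parts contain $\mathfrak u(V_1)$. Suppose that they contain $\mathfrak u(V_j)$. The next vector $b_e$ is neither in $V_j$ nor orthogonal to it. The commutator of $iP_e$ with $i$ times the projection onto $V_j$ is therefore a non-zero element of the off-diagonal block of $\mathfrak u(V_{j+1})$. This block is an irreducible real $\mathfrak u(V_j)$-module, so all of it is obtained. The remaining diagonal entry is supplied by $iP_e$. By induction, the linear parts fill $\mathfrak u(V)$.

The translations in the algebra form a $\mathfrak u(V)$-invariant real subspace of $V$, which is $0$ or $V$. If it were $0$, the unique element with linear part $i\,\mathrm{Id}$ would be central. Every $J_e$ would then vanish at the unique zero of that element, contrary to Lemma~\ref{lem:geo}(b).
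\end{proof}

By Lemmas~\ref{lem:graz} and \ref{lem:unitary}, $T(q,u)\parallel T(q_1,u)$ for all $q,q_1\in Q$. Choose $q_1$ such that $T(q_1,\cdot)$ is not identically zero, and replace $T$ by this parallel field. From now on $T$ depends on $u$ only. It is still semi-invariant, and the unitary group $U(V)$ carries it into parallel fields.

To prove part (i) of the theorem, apply this to $T=(f_1,f_2)$. The integral $f=f_1/f_2$ is independent of $q$ and invariant under $U(V)$, so it depends on $s$ alone. By (\ref{coll}), $f(s)=f(s+(z'-z)c_e)$. At fixed $s$, a rotation of $v$ varies $\ell$, and hence $z'$, over an interval. The derivative of $f$ along $c_e$ therefore vanishes on an open set, and so identically. Since the $c_e$ span $W$, $f$ is constant.

\subsection{The stabilizer of an invariant tensor}

For $v\ne0$, consider the Lie algebra $\hh_u=\{A:A\cdot T(u)\parallel T(u)\}$. For $\xi\in V$ we use the vectors $\xi^q=(\xi,0,0)$ and $\xi^v=(0,\xi,0)$, and the covectors $q_\xi=\xi\cdot\delta q$ and $v_\xi=\xi\cdot\delta v$. The symbol $\perp$ refers to the real scalar product.

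Subtracting from $F$ the constant translation that agrees with it at $u$, we find from (\ref{lie}) that $G\in\hh_u$.

Let $\xi\perp v$ be a unit vector and fix a face $e$. A unitary map taking $\xi$ to $x_e(q_e)b_e$ takes $u$ to a grazing velocity with $\ell=v\cdot i\xi$. Lemma~\ref{lem:graz}(b) and (\ref{agraz}) give
\[
\big[\,g\,(i\xi)^q+\ell'(\ell+\ell')\,\xi^v\,\big]\otimes q_\xi\in\hh_u .
\]
Replacing $\xi$ by $-\xi$ gives the same expression with $(\ell,z)$ replaced by $(-\ell,z)$ in the two coefficients. The determinant of the two coefficient pairs is
\[
2\ell\sin^2\psi\,\big[(2+\cos\psi)z^2+\ell^2\cos\psi\big],
\]
which is non-zero for a dense set of pairs $(u,\xi)$. The two terms thus belong to $\hh_u$ separately, on this set and then everywhere by continuity. For all $\xi\perp v$, the algebra $\hh_u$ therefore contains
\begin{equation}\label{gens}
X_\xi=(i\xi)^q\otimes q_\xi,\qquad Z_\xi=\xi^v\otimes q_\xi,\qquad
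Z^+_\xi=-\tfrac12[G,[G,Z_\xi]]=\xi^q\otimes v_\xi .
\end{equation}

\begin{lemma}\label{lem:block}
$\hh_u$ contains $\slin(A_u,B_u)$, where $A_u=\{\delta s=0\}\subset T_p\Sigma$ and $B_u=\{q_\zeta+v_{\zeta'}:\zeta,\zeta'\perp v\}$.
\end{lemma}

\begin{proof}
Since $N\ge3$, there is a unit vector $\xi\perp v$ with $0<|v\cdot i\xi|<|v|$. Then $i\xi$ is the sum of a non-zero multiple of $v$ and a non-zero vector of $H=\{\xi,v\}^\perp$. We construct the generators of Lemma~\ref{lem:lin} for $a_0=\xi^q$ and $\eta_0=q_\xi$. For unit vectors $\zeta\in H$,
\[
[Z_\zeta,X_\xi]=(\zeta\cdot i\xi)\,\zeta^v\otimes\eta_0,\qquad
[Z^+_\zeta,\zeta^v\otimes\eta_0]=\zeta^q\otimes\eta_0 .
\]
The $\zeta$ with $\zeta\cdot i\xi\ne0$ span $H$, so we obtain $\zeta^v\otimes\eta_0$ and $\zeta^q\otimes\eta_0$ for all $\zeta\in H$. Subtracting one of the latter from $X_\xi$ gives $F\otimes\eta_0$, and $\xi^v\otimes\eta_0$ is $Z_\xi$. These span the generators of the first kind.

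Next, $a_0\otimes v_\xi=Z_\xi^+$, and for unit vectors $\zeta\in H$,
\[
a_0\otimes v_\zeta=Z^+_{\xi+\zeta}-Z^+_\xi-Z^+_\zeta-[\zeta^q\otimes\eta_0,Z^+_\xi],\qquad
a_0\otimes q_\zeta=[a_0\otimes v_\zeta,Z_\zeta].
\]
These span the generators of the second kind.
\end{proof}

It remains to reach the spin directions. Choose one face $e$ for each edge of the graph, and let $u'$ and $M$ refer to the collision at $(q_e,u)$. On an open dense set of $u$, we have $\varepsilon\ne0$, $T(u)\ne0$ and $T(u')\ne0$ for all these faces. Then $\hh_u=M^{-1}\hh_{u'}M$ contains $\slin(A_e,B_e)$, where $A_e=M^{-1}A_{u'}$ and $B_e=B_{u'}M$.

Since $N\ge3$, there is a unit vector $\zeta\perp v$ with $\langle\zeta,b_e\rangle=0$. It is also perpendicular to $v'$, and $M$ preserves $\zeta^q$ and $q_\zeta$. Hence $\zeta^q\in A_u\cap A_e$ and $q_\zeta\in B_u\cap B_e$. Repeated use of Lemma~\ref{lem:lin} yields
\[
\hh_u\supset\slin\Big(A_u+\sum_eA_e,\ B_u+\sum_eB_e\Big).
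\]

The first sum is the whole tangent space. Indeed, $A_e$ contains $M^{-1}(ixb_e)^q$, whose spin part is $\varepsilon\sin\psi\;c_e$ by (\ref{coll}), and the $c_e$ span $W$.

The second sum is the annihilator of $F$. All its members vanish on $F$. Conversely, a vector annihilated by $B_u$ has, modulo $F$, the form $\delta q=0$, $\delta u=\lambda u+(0,y)$ with $\lambda\in\R$ and $y\in W$. Its image under $M$ has
\[
\delta v'=\lambda v'+\sin\psi\,(y\cdot c_e)\,ixb_e .
\]
If $B_e$ also annihilates the vector, $\delta v'$ is a real multiple of $v'$. But $ixb_e$ is not such a multiple, because $v'\cdot xb_e=-\varepsilon\ne0$. Thus $y\cdot c_e=0$ for all $e$, and $y=0$. Tangency to $\Sph$ then gives $\lambda=0$.

We conclude that $\hh_u\supset\mathfrak s_p$. The algebra $\mathfrak s_p\cong\slin(n,\R)\ltimes\R^n$, with $n=\dim\Tr$, equals its own commutator algebra. It therefore acts by zero on the line spanned by $T(u)$. Continuity extends this to all $v\ne0$, which completes the proof of Theorem~\ref{th:analytic}. \qed

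\subsection{Subbundles, forms and Poisson structures}

\begin{corollary}\label{cor}
Let $N\ge3$ and $\kappa>0$.
\begin{enumerate}
\item[(a)] A covariant field of subspaces, spanned on an open dense set by analytic vector fields, is $0$, $\R F$ or $T\Sigma$. In particular, an analytic vector field that is invariant modulo $F$ is parallel to $F$.
\item[(b)] Every analytic semi-invariant $1$-form, $2$-form or symmetric bilinear form on $\Sigma$ vanishes. So does every semi-invariant bivector on $\Tr$ induced by an analytic bivector on $\Sigma$.
\item[(c)] On the $(5N-4)$-dimensional phase space of the centre-of-mass frame, an analytic bivector that is invariant under the flow, or under a smooth time reparametrization of it, has rank at most two. An invariant Poisson structure of rank two exists.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply the theorem to the exterior product of a generic basis of spanning fields. For $\xi\notin\R F$ one has $\mathfrak s_p\xi=T_p\Sigma$, so there are only three $\mathfrak s_p$-invariant subspaces.

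(b) A non-zero $1$-form would define an $\mathfrak s_p$-invariant hyperplane. So would a non-degenerate bilinear form, through the orthogonal complement of $F$. A form with kernel $\R F$ would descend to an $\slin(\Tr)$-invariant form on $\Tr$, and none exists since $\dim\Tr>2$. For a bivector $\Pi$, apply the theorem to $F\wedge\Pi$ and argue in the same way.

(c) An open dense part of this phase space is a product of $\Sigma$ with at most two labels, the velocity scale and the staggered spin. The labels affect only the rate at which orbits in $\Sigma$ are traversed. Let $\mathcal N$ be spanned by $F$ and the directions that change the labels. For any parametrization of time, $\mathcal N$ is covariant and the quotient by $\mathcal N$ is $\Tr$.

By (b), an invariant bivector $\Pi$ vanishes on pairs of covectors annihilating $\mathcal N$. The projection of its range to $\Tr$ therefore has dimension at most $\dim\mathcal N\le3<\dim\Tr$, and it is zero by (a). So the range lies in $\mathcal N$, and the rank, being even, is at most two.

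For the last claim we use Hojman's construction \cite{H,BiBM}. The field $D$ that scales all velocities is preserved by collisions and satisfies $[D,F]=F$. Hence $D\wedge F$ is an invariant Poisson bivector, of rank two wherever $v\ne0$.
\end{proof}

For smooth disks the hyperplane $v\cdot\delta q=0$ in the energy surface is covariant, which makes the flow direction orthogonal to the stable and unstable subspaces. For rough disks, part (b) shows that the orthogonal complement of $F$ is not covariant for \emph{any} analytic Riemannian metric.

\section{Vanishing exponents for an odd number of disks}\label{sec:null}

Oseledec's theorem \cite{O} applies to the collision map and its finite flux measure, because the flight time and $\log|\varepsilon|$ are integrable. Let $n_+$, $n_0$ and $n_-$ be the numbers of positive, vanishing and negative exponents in the full tangent space of dimension $5N$.

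Six independent perturbations grow at most linearly in both directions of time: $F$, $D$, two uniform translations and two uniform changes of velocity. Thus $n_0\ge6$. The staggered spin adds a seventh if the graph is bipartite. With the reflecting walls also considered in \cite{BP}, $F$ and $D$ still give $n_0\ge2$.

The connection between reversibility and the pairing of global exponents is standard and is noted in \cite{vMP,BP}. It has the following elementary consequence.

\begin{proposition}\label{prop}
On an ergodic component that is invariant under the reversal $\mathcal R(q,u)=(q,-u)$, one has $n_0\equiv N\pmod 2$. For odd $N$ it follows that $n_0\ge7$ with periodic boundaries and $n_0\ge3$ with reflecting walls. Including the orientation angles adds exactly $N$ vanishing exponents.
\end{proposition}

\begin{proof}
Since $\mathcal R\phi^t=\phi^{-t}\mathcal R$, we have $n_-(p)=n_+(\mathcal Rp)$ almost everywhere. On the given component this yields $n_-=n_+$, and so $n_0=5N-2n_+$. The perturbations of the angles alone form an $N$-dimensional subbundle on which the tangent flow is the identity, and the quotient is the tangent flow without angles.
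\end{proof}

The hypothesis holds if the system is ergodic, as is assumed in \cite{BP}. For $N=3$ with orientations included, the bounds are $10$ and $6$, exactly the numbers observed there. Without the hypothesis, the proof shows that the additional exponent can be absent only where $p$ and $\mathcal Rp$ lie in different ergodic components.

The parity count alone leaves open whether a symmetry accompanies the additional exponent. For periodic boundaries and a collision graph with an odd cycle, Theorem~\ref{th:analytic}(i) and Corollary~\ref{cor} show that there is no analytic first integral, symmetry field, covariant line field or invariant $1$-form to which it could be attributed.

\section{The RHDS has no symplectic form of bounded distortion}\label{sec:meas}

We now drop analyticity. The following theorem applies in two settings, each with or without the orientation angles:
\begin{itemize}
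\item the tangent bundle of the full phase space, of dimension $5N$ or $6N$, with the canonical measure $\mu$;
\item the transverse bundle over the energy surface, with the quotient norm and the microcanonical measure $\mu$.
\end{itemize}
Positions are now taken on the torus, in any one component of the configuration space. The second setting includes all changes of time. If a non-degenerate $2$-form has the matrix $\Omega$ in an orthonormal frame, its \emph{distortion} is $K=\|\Omega\|\,\|\Omega^{-1}\|$.

\begin{theorem}\label{th:meas}
Let $N\ge3$ and $\kappa>0$. There are $t_*>0$ and $c>0$ such that, for all small $\delta>0$,
\begin{equation}\label{defect}
\mu\Big\{\,\|(D\phi^{t_*})^{-1}\|\ge\frac c\delta\,\|D\phi^{t_*}\|\,\Big\}\ge c\,\delta^5 .
\end{equation}
Any measurable non-degenerate $2$-form which the flow preserves almost everywhere, even up to a scalar factor, satisfies
\begin{equation}\label{tail}
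\mu\{K\ge y\}\ge c'y^{-10}
\end{equation}
for some $c'>0$ and all large $y$. In particular $\int K^{10}d\mu=\infty$. No such form is continuous on the interior of the phase space.
\end{theorem}

\begin{proof}
We use two successive, nearly grazing collisions, the first almost without slip and the second with slip. The centre of mass and the angles, if present, are passive coordinates. They change neither (\ref{M}) nor the components of $a$ in (\ref{aq}) and (\ref{agraz}).

\emph{The orbits.} Take the configuration $q_0$ of Lemma~\ref{lem:geo}(c), with contacts $1$ and $2$. Near it, $Q$ is given by $|x_1|>1$, $|x_2|>1$. Since $w_1,w_2,z_1,z_2$ are independent linear functions of $u$, we can choose $u_0$ such that
\[
\varepsilon_1=\varepsilon_2=0,\qquad g_1=0,\qquad g_2\ne0,\qquad \ell_1\ell_2\ell_2'\ne0 .
\]
Near $(q_0,u_0,0)$, the set
\[
\mathcal Z=\{(q,u,t):|x_1(q)|=1,\ |x_2(q+tv)|=1\}
\]
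is a manifold on which $u$ and $t$ are part of a coordinate system. Evaluate quantities with index $1$ at $p_1=(q,u)$, and those with index $2$ at $p_2=(q+tv,u)$. Define
\[
\rho=\nu_2\big((1+tG)a_1\big),\qquad \tilde\rho=\nu_1\big((1-tG)a_2\big).
\]
For $t=0$, Eq.~(\ref{aq}) gives
\begin{align*}
\rho&=(b_1\cdot b_2)\,(2\varepsilon_1\,x_1\cdot x_2+g_1\,x_1\times x_2),\\
\tilde\rho&=(b_1\cdot b_2)\,(2\varepsilon_2\,x_1\cdot x_2-g_2\,x_1\times x_2),
\end{align*}
with $b_1\cdot b_2=\pm1/2$. At the base point, therefore, $\rho=0$ and $\tilde\rho\ne0$. For $q=q_0$ and $t=0$, the functions $\varepsilon_1,\varepsilon_2,\rho$ are independent linear functions of $u$ vanishing at $u_0$, so they remain independent on the energy sphere. Hence $t,\varepsilon_1,\varepsilon_2,\rho$ are part of a coordinate system on $\mathcal Z$.

Choose a nearby point with $t=t_0>0$ and $\varepsilon_1=\varepsilon_2=\rho=0$. Along the corresponding free segment, $|x_1|^2=1+\ell_1^2t^2$ and $|x_2|^2=1+\ell_2^2(t_0-t)^2$. Its interior is thus collision-free, and each end has a single contact. In a fixed small neighbourhood of this point impose
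\begin{equation}\label{box}
\delta<\varepsilon_1<2\delta,\qquad \delta<-\varepsilon_2<2\delta,\qquad|\rho|<\delta,\qquad t_0<t<t_0+h ,
\end{equation}
with $h>0$ small and independent of $\delta$. By the convexity of $|x_1|^2$ and $|x_2|^2$ along free lines, these are true orbit segments which leave contact $1$ and next hit contact $2$.

Let $\mathcal E_\delta$ be the set of states that reach the first collision of such a segment after a time between $h$ and $2h$, and put $t_*=t_0+4h$. For small $h$, exactly these two collisions occur up to the time $t_*$. Because $\ell_1'$ and $\ell_2'$ stay away from zero, the initial and final states lie in a fixed compact subset of the interior, on which $v\ne0$.

\emph{Their measure.} The flux measure through contact $1$ has a density proportional to $\varepsilon_1$. The derivative of $|x_2(q+tv)|$ with respect to $t$ is $\varepsilon_2$. Expressed on $\mathcal Z$, the flux measure is therefore $|\varepsilon_1\varepsilon_2|$ times a smooth positive density. By (\ref{box}), $\mu(\mathcal E_\delta)\ge c\,\delta^2\delta^3$.

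\emph{Their tangent maps.} Up to free flights at both ends, $D\phi^{t_*}$ equals
\[
M(p_2)(1+tG)M(p_1)^{-1}=DS(p_2)\,R_2(1+tG)R_1\,DS(p_1)^{-1}.
\]
The flights and the factors $DS$ are bounded together with their inverses. By (\ref{M}) and (\ref{box}), the middle factor and its inverse are
\begin{align*}
R_2(1+tG)R_1&=\frac{\rho}{\varepsilon_1\varepsilon_2}\,a_2\otimes\nu_1+O(\delta^{-1})=O(\delta^{-1}),\\
R_1(1-tG)R_2&=\frac{\tilde\rho}{\varepsilon_1\varepsilon_2}\,a_1\otimes\nu_2+O(\delta^{-1}).
\end{align*}
At the base point $DS(p_1)a_1=-(0,2\ell_1^2x_1b_1,0)$, which is not a multiple of $F$. This property and $\tilde\rho\ne0$ persist nearby. In both settings we obtain $\|D\phi^{t_*}\|\le C\delta^{-1}$ and $\|(D\phi^{t_*})^{-1}\|\ge C^{-1}\delta^{-2}$ on $\mathcal E_\delta$. This proves (\ref{defect}).

\emph{The form.} Normalize $\Omega$ pointwise such that $|\det\Omega|=1$. Then $\|\Omega^{\pm1}\|\le K$. With $A=D\phi^{t_*}(p)$ and $p'=\phi^{t_*}p$, invariance up to a factor reads $A^{\mathsf T}\Omega(p')A=\lambda\,\Omega(p)$, or
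\[
A^{-1}=\lambda^{-1}\,\Omega(p)^{-1}A^{\mathsf T}\Omega(p').
\]
Here $|\det A|$ equals $1$ on the full tangent space and $|F(p)|/|F(p')|$ on the transverse bundle. Taking determinants shows that $|\lambda|^{-1}$ is bounded on $\mathcal E_\delta$, uniformly in $\delta$. Hence $K(p)K(p')\ge c_1/\delta$ almost everywhere on $\mathcal E_\delta$, for some $c_1>0$. Since $\mu$ is invariant,
\[
2\,\mu\big\{K\ge(c_1/\delta)^{1/2}\big\}\ge\mu(\mathcal E_\delta)\ge c\,\delta^5 ,
\]
which is (\ref{tail}). A continuous form would have bounded distortion on the compact set containing all $p$ and $p'$, and this is impossible.
\end{proof}

\section{Discussion and summary}\label{sec:summary}

The loss of the symplectic structure in the RHDS does not depend on the variables in which the model is written. If $\Lambda_{\max}$ and $\Lambda_{\min}$ are the finite-time exponents given by the extreme singular values of $D\phi^{t_*}$, then (\ref{defect}) says that $t_*(\Lambda_{\max}+\Lambda_{\min})\le-y$ with probability at least of order $e^{-5y}$. A bounded change of metric shifts this sum by a bounded amount and cannot restore the pairing. The cause is an asymmetry between two grazing collisions with different slip. The large perturbation created by the first can be invisible to the second, although in reversed time the second is fully visible to the first.

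Degenerate structures offer no analytic substitute. In the centre-of-mass frame the largest rank of an invariant Poisson structure drops from $4N-4$ for smooth disks to two for every $\kappa>0$. The transverse bundle has no proper non-zero analytic covariant subbundle. For odd $N$, the additional vanishing exponent follows from reversibility and the odd dimension, and no analytic symmetry stands behind it.

We have not proved ergodicity or hyperbolicity, and Proposition~\ref{prop} gives only the parity of the number of vanishing exponents and a lower bound. The elliptic periodic orbits known for two disks \cite{W,CFZ} show that these properties should not be taken for granted. Our arguments leave open the existence of non-analytic first integrals and of non-analytic degenerate structures, and we do not claim that the exponent $10$ in (\ref{tail}) is optimal.

\end{document}
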